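# Gluing seeds: counterexamples to the weak denominator conjecture and the F-matrix conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that distinct cluster variables can have the same denominator vector. This happens in rank four, in acyclic cluster algebras, and with unbounded multiplicity in a single cluster algebra of surface type. By gluing seeds along a frozen vertex, we disprove the Gyoda–Yurikusa conjecture that a cluster is determined by its F-matrix. We also prove the full Fomin–Zelevinsky denominator conjecture for all skew-symmetrizable seeds of rank three, so four is the smallest rank in which it fails.

## 1. Introduction

Fix a skew-symmetrizable cluster algebra and an initial cluster $(x_i)$. A cluster monomial $z$ has a unique expression $P/\prod x_i^{d_i}$, where $P$ is a polynomial divisible by no $x_i$. Its *denominator vector* is $d(z)=(d_i)$. The *f-vector* of a cluster variable lists the degrees of its F-polynomial in the separate variables. The d-vectors and f-vectors of a cluster are the columns of its *D-matrix* and *F-matrix*.

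We consider three conjectures, each for an arbitrary initial seed.

- **Denominator conjecture (DC)** [FZ1, Conj. 4.17], [FZ4, Conj. 7.6]. Different cluster monomials have different d-vectors.
- **Weak denominator conjecture (WDC)**, so named in [FG1]. Different cluster variables have different d-vectors.
- **F-matrix conjecture (FC)** [GY]. Different clusters have different F-matrices.

### Previously known results

DC holds in rank two [SZ], for acyclic initial seeds [CK, RS], and in finite type [FG2]. For surfaces it is known for particular initial triangulations [FG3, Yu].

Fu and Geng [FG2, §1] report a counterexample to DC due to Jiarui Fei, whose Jacobian algebra is wild. We know this example only through their report, and we do not claim the first disproof of DC.

WDC holds in the cases where DC does. It also holds for affine quivers with any initial seed [FG1]. In rank three it follows from the work of Lee, Li and Schiffler on Newton polytopes [LLS]. FC holds for surfaces [GY], and in finite type and rank two [Gy].

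We know of no earlier counterexample to WDC, to FC, or to DC for a surface.

### New results

**Theorem A.** *WDC fails in every rank $n\ge4$. For the exchange matrix*
$$B=\begin{pmatrix}0&-2&2&3\\2&0&-2&1\\-2&2&0&-2\\-3&-1&2&0\end{pmatrix},$$
*indexed by $0,1,2,3$, mutating at $1,2,3,0,1$ gives a cluster in which two variables have d-vector $(1,5,2,3)$.*

*Moreover, for every $N$ there is an acyclic cluster algebra with an initial seed for which $N$ variables of one cluster have the same d-vector.*

**Theorem B.** *FC is false. There is a quiver with 11 vertices for which two clusters related by one mutation have the same F-matrix. There is also a quiver with 7 vertices for which two such clusters have the same D-matrix.*

**Theorem C.** *Let $S$ be the torus with two punctures and one boundary component carrying one marked point. There is a tagged triangulation of $S$ such that, for every $N$, at least $N$ distinct cluster variables have the same d-vector with respect to it.*

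**Theorem D.** *DC holds for every skew-symmetrizable seed of rank at most three.*

Thus each of DC and WDC holds for all seeds of rank $n$ if and only if $n\le 3$.

Theorems A and B use the method of Huang, Li and Yang [HLY]. They study a seed through the sub-seeds obtained by freezing or deleting vertices, and through gluing along frozen vertices (see also [ADS]). We glue along a frozen vertex and then unfreeze it. This turns a coincidence between two variables into a coincidence between two whole clusters. Theorems C and D have separate geometric proofs.

## 2. Sub-seeds and gluing

Write $[a]_+=\max(a,0)$. Maxima of vectors are taken coordinatewise. For a quiver, $b_{ij}>0$ means that there are $b_{ij}$ arrows $i\to j$. Mutation sequences are read from left to right.

Let $\mathbf d_j,\mathbf f_j,\mathbf c_j$ be the d-, f- and c-vectors at vertex $j$ of a seed. Initially they are $-e_j,0,e_j$. Mutation at $k$ changes them as follows [FZ4, FuGy]:
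$$\mathbf d_k'=-\mathbf d_k+\max\Big(\sum_i[b_{ik}]_+\mathbf d_i,\ \sum_i[-b_{ik}]_+\mathbf d_i\Big),\tag{1}$$
$$\mathbf f_k'=-\mathbf f_k+\max\Big([\mathbf c_k]_++\sum_i[b_{ik}]_+\mathbf f_i,\ [-\mathbf c_k]_++\sum_i[-b_{ik}]_+\mathbf f_i\Big),\tag{2}$$
$$\mathbf c'_k=-\mathbf c_k,\qquad \mathbf c_j'=\mathbf c_j+[b_{kj}]_+[\mathbf c_k]_+-[-b_{kj}]_+[-\mathbf c_k]_+\quad(j\ne k).\tag{3}$$

We use the following theorem of Cao and Li [CL, §6], valid for any skew-symmetrizable initial seed.

**(P)** *Let $y\neq x_i$ be a cluster variable. Then $d_i(y)\ge0$, with equality if $y$ and $x_i$ lie in a common cluster.*

By (1), d-vectors do not depend on coefficients. Since $d_i(x_i)=-1$, (P) shows that equality of cluster variables does not depend on coefficients either. We therefore use trivial coefficients, except when discussing f-vectors.

**Lemma 2.1.** *Let $Q$ be a full subquiver of $\widehat Q$. A sequence of mutations at vertices of $Q$ produces the same d-vectors in $\widehat Q$ as in $Q$, extended by zeros.*

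*Proof.* These mutations commute with deleting the vertices outside $Q$ [HLY, §2]. An outside vertex $j$ keeps the vector $-e_j$ and contributes to at most one of the two sums in (1). By induction, the $j$-th coordinate of each new vector is zero, and the coordinates in $Q$ are unaffected. ∎

Let $Q$ have a distinguished vertex $0$. Let $Q\vee Q$ consist of two copies of $Q$ with their vertices $0$ identified. Write $I_1,I_2$ for the two copies of the set of remaining vertices. When $0$ is frozen, this is the amalgamated sum of [ADS, HLY].

For a mutation sequence $\alpha$ avoiding $0$, let $w(\alpha)$ be the variable created last when we apply $\alpha$ to $Q$ and then mutate at $0$. In $Q\vee Q$, define $w(\alpha_1,\alpha_2)$ by applying $\alpha_i$ in $I_i$ and then mutating at $0$.

**Lemma 2.2.** *The d-vector of $w(\alpha_1,\alpha_2)$ has $0$-th coordinate $1$. Its restriction to $I_i$ equals that of the d-vector of $w(\alpha_i)$. The same holds for f-vectors.*

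*Proof.* As long as $0$ is not mutated, induction using (1)–(3) gives the following.

- No arrow joins $I_1$ to $I_2$, and the subquiver on $I_i\cup\{0\}$ evolves as in $Q$.
- For $j\in I_i$, the vectors $\mathbf d_j,\mathbf f_j,\mathbf c_j$ are supported on $I_i$ and equal those computed in $Q$.
- We have $\mathbf d_0=-e_0$ and $\mathbf f_0=0$. The vector $\mathbf c_0$ has $0$-th coordinate $1$, and its restriction to $I_i$ is the one computed in $Q$.

Now apply (1) and (2) at $k=0$, one coordinate at a time. ∎

**Proposition 2.3.** *Let $\alpha$ avoid $0$. Suppose that after applying $\alpha$ to $Q$, exactly one arrow joins $0$ to some vertex $k$. Suppose that the two variables created by next mutating at $0,k$ have the same d-vector. Then $Q\vee Q$ has two clusters, related by one mutation, with the same D-matrix. The same statement holds for f-vectors and F-matrices.*

*Proof.* After applying $\alpha$, freeze all vertices except $0,k$. This sub-seed has type $A_2$. By the pentagon relation, the two variables in the hypothesis are $w(\alpha)$ and $w(\alpha k)$. By Lemma 2.2, the four variables
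$$w(\alpha_1,\alpha_2),\qquad \alpha_1,\alpha_2\in\{\alpha,\alpha k\},\tag{4}$$
all have the same d-vector, respectively f-vector.

In $Q\vee Q$, apply $\alpha$ in both copies. Then freeze all vertices except $0$ and the two copies $k_1,k_2$ of $k$. This sub-seed is a path of type $A_3$ with middle vertex $0$. Its cluster variables and clusters correspond to the diagonals and triangulations of a hexagon $123456$ [FZ2].

Label the hexagon so that $0$ is the diagonal $14$. Then $k_1$ and $k_2$ are diagonals of the quadrilaterals $1234$ and $4561$. The variables (4) are the four possible results of flipping $14$, namely $25,26,35,36$. The triangulations $\{26,35,25\}$ and $\{26,35,36\}$ differ by one flip, which exchanges two of the variables (4). Together with the frozen variables, they give the required clusters. ∎

## 3. Proofs of Theorems A and B

### 3.1. Rank four

Start from the matrix in Theorem A and the cluster $(x_0,x_1,x_2,x_3)$. Each row below gives the matrix entries before the mutation, the new variable, and its d-vector computed by (1).

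| $k$ | $(b_{01},b_{02},b_{03},b_{12},b_{13},b_{23})$ | new variable | d-vector |
|---|---|---|---|
| 1 | $(-2,2,3,-2,1,-2)$ | $a=(x_2^2+x_0^2x_3)/x_1$ | $(0,1,0,0)$ |
| 2 | $(2,-2,3,2,-1,0)$ | $u=(a^2+x_0^2)/x_2$ | $(0,2,1,0)$ |
| 3 | $(-2,2,3,-2,-1,0)$ | $v=(x_0^3+a)/x_3$ | $(0,1,0,1)$ |
| 0 | $(1,2,-3,-2,1,0)$ | $z=(v^3+au^2)/x_0$ | $(1,5,2,3)$ |
| 1 | $(-1,-2,3,-2,-2,-6)$ | $z'=(u^2v^2+z)/a$ | $(1,5,2,3)$ |

The last two computations are
$$d(z)=(1,0,0,0)+\max\big((0,3,0,3),(0,5,2,0)\big),$$
$$d(z')=-(0,1,0,0)+\max\big((0,6,2,2),(1,5,2,3)\big).$$

The variables $z,z'$ occupy different positions in one cluster, so they are distinct. By Lemma 2.1, WDC fails for every quiver containing this one as a full subquiver. In particular it fails in every rank $n\ge4$.

### 3.2. Acyclic cluster algebras

Take a seed with variables $o,u,a_1,\dots,a_N,v_1,\dots,v_N$ and arrows
$$o\to a_i,\qquad o\to v_i\to a_i,\qquad u\rightrightarrows a_i\qquad(1\le i\le N).$$
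This quiver is acyclic. Mutate at $u$, then at all $v_i$, then at all $a_i$. The new variables $U,V_i,A_i$ satisfy
$$uU=1+\prod_ja_j^2,\qquad v_iV_i=o+a_i,\qquad a_iA_i=o^2+U^2V_i.$$

Take $(o,U,A_i,V_i)$ as the initial cluster. Put $\mathbf A=\sum_j e_{A_j}$ and $\mathbf V=\sum_je_{V_j}$. By (1),
$$d(a_i)=e_{A_i},\qquad d(v_i)=e_{A_i}+e_{V_i},\qquad d(u)=e_U+2\mathbf A.$$

Return to the acyclic seed and mutate at $o$, then at all $a_i$. The resulting cluster contains
$$w=\frac{1+\prod_j a_jv_j}{o},\qquad z_i=\frac{w+v_iu^2}{a_i}\quad(1\le i\le N).$$
Here $d(w)=e_o+2\mathbf A+\mathbf V$ and $d(v_iu^2)=2e_U+4\mathbf A+e_{A_i}+e_{V_i}$. Hence
$$d(z_i)=e_o+2e_U+4\mathbf A+\mathbf V$$
for every $i$. This completes the proof of Theorem A. ∎

### 3.3. Proof of Theorem B

Apply Proposition 2.3 to §3.1, with $\alpha=(1,2,3)$ and $k=1$. This gives the 7-vertex example for D-matrices.

For F-matrices, let $Q$ have vertices $0,\dots,5$ and arrows
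$$1\to0\to2,\qquad1\to3\to2,\qquad2\to4\to1,\qquad2\to5\to1.$$
Mutate at $1,2,3,4,5,1,2,0,1$. The table gives the neighbours of $k$ and the vector $\mathbf c_k$ before each mutation, followed by the new f-vector. All listed arrows are single. Vectors are written as strings of their coordinates $0,\dots,5$.

| $k$ | $i$ with $i\to k$ | $j$ with $k\to j$ | $\mathbf c_k$ | $\mathbf f'_k$ |
|---|---|---|---|---|
| 1 | 4, 5 | 0, 3 | 010000 | 010000 |
| 2 | 0, 3 | 4, 5 | 001000 | 001000 |
| 3 | 2 | 1 | 010100 | 011100 |
| 4 | 1 | 2 | 001010 | 011010 |
| 5 | 1 | 2 | 001001 | 011001 |
| 1 | 0, 4, 5 | 2, 3 | 000100 | 012111 |
| 2 | 3 | 1 | 001111 | 011211 |
| 0 | 1 | 3 | 110000 | 122111 |
| 1 | 0, 3 | 2, 4, 5 | 001011 | 122111 |

For example, the last entry is $\max(134222,\,033222)-012111$.

The last two f-vectors agree. Proposition 2.3 therefore applies with $\alpha=(1,2,3,4,5,1,2)$ and $k=1$. The quiver $Q\vee Q$ has 11 vertices and violates FC. ∎

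The quiver $Q$ comes from the four-punctured sphere. The two equal f-vectors belong to doubly notched arcs with the same endpoints, a coincidence noted in [GY]. FC holds for $Q$ itself by [GY], so the gluing is essential.

## 4. Proof of Theorem C

The idea is that two disjoint closed curves can contribute proportional amounts to a d-vector. Twists around one can then be traded for twists around the other.

### 4.1. The denominator formula

For a surface with boundary, cluster variables correspond bijectively to tagged arcs [FST, Thm. 7.11]. Let $T$ be the initial tagged triangulation. Let $z\notin T$ be an arc with both ends on the boundary, in minimal position with respect to $T$. By [FST, Def. 8.4 and Thm. 8.6],
$$d_y(z)=A_y(z)-B_y(z)\qquad(y\in T).\tag{5}$$

Here $A_y(z)$ counts the crossings of $z$ with the untagged arc $y$. The term $B_y(z)$ is zero unless $y$ is a loop. For a loop $y$ based at $P$, it counts the segments of $z$ between consecutive crossings with $y$ that, together with two segments of $y$ issuing from $P$, bound a contractible triangle without punctures.

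### 4.2. The triangulation

Take seven oriented triangles whose sides, in cyclic order, are
$$(a,b,c),\quad(a',b',c'),\quad(a,g,a'),\quad(b,h,b'),\quad(g,r,r),\quad(h,s,s),\quad\Delta=(c,c',\partial).$$
Glue equally labelled sides so that the result is oriented. The side $\partial$ remains as boundary. Put $\rho=grg$ and $\sigma=hsh$.

Walk around a vertex, starting at the corner between $\partial$ and $c$. On entering a triangle through one side, we leave through the next side in its cyclic order. Before returning to $\partial$ we cross
$$W=c\,a\,\rho\,a'\,b'\,b\,c\,c'\,a'\,a\,b\,\sigma\,b'\,c'.$$

This walk visits 19 of the 21 corners, all at one boundary point $P$. The other two corners give punctures. There are 3 vertices, 11 edges, 7 faces and one boundary component, so the surface is $S$.

The associated tagged triangulation $T$ has ten arcs: the six loops $a,a',b,b',c,c'$, and the plain and notched versions of $r$ and $s$.

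### 4.3. The arcs

A closed curve parallel to the boundary has crossing word $W$.

Join $P$ to the first puncture by an arc that starts at the corner between $a'$ and $a$ and crosses only $g$. Join $P$ to the second puncture similarly, from the corner between $b'$ and $b$ across $h$. Let $X$ be a thin regular neighbourhood of the boundary and these two arcs. Its frontier is a simple closed curve $C$, with crossing word
$$V=c\,a\,\rho\,a'\,b'\,\sigma\,b\,c\,c'\,a'\,\rho\,a\,b\,\sigma\,b'\,c'.$$
We read $V$ from a point $*\in C$ lying in $\Delta$ next to the side $\partial$.

Follow $C$ from $*$ through the first half of $V$,
$$H=c\,a\,\rho\,a'\,b'\,\sigma\,b\,c.$$
Then return to $*$ across the middle of $\Delta$, outside $X$. This gives a simple closed curve $\gamma$. It crosses the loop $a$ once, so it is nonseparating.

For $k,m\ge0$, draw a simple path in $X$ as follows. Start at the corner of $\Delta$ opposite $c$. Spiral outwards $k$ times in a thin collar of the boundary, then $m$ times in a disjoint collar of $C$, and end at $*$. Choose the directions so that its crossing word is $W^kV^m$. The path meets $\gamma$ only at $*$.

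Follow this path, go around $\gamma$, and return along a parallel copy of the path. The result is a simple nonseparating loop at $P$, hence an arc $z_{k,m}$. Its crossing word is
$$Z=W^kV^mH\,\overline V^{\,m}\,\overline W^{\,k},$$
where a bar denotes reversal.

No two consecutive letters of $Z$ are equal. At each end, the arc runs from the crossed side to the opposite corner. Thus $z_{k,m}$ is in minimal position.

### 4.4. Their denominator vectors

**Claim.** *For each of the six loops $y\in T$, we have $B_y(z_{k,m})=2k$.*

*Proof.* Let $W_y$ be the subword of $W$ from the first occurrence of $y$ to the second, inclusive. Each of the $2k$ turns in the boundary collar contributes one triangle, corresponding to $W_y$ or $\overline{W_y}$.

Conversely, lift a triangle counted by $B_y$ to the universal cover of the punctured surface. The dual graph of the lifted ideal triangulation is a tree, and the lifted arc does not backtrack. The segment in question therefore joins two distinct lifts of $y$ issuing from one lift of $P$. The fan at that point reads $W$. Since paths in a tree are unique, the segment has crossing word $W_y$ or $\overline{W_y}$.

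By inspection, each of the six words $W_y$ contains $b'b$ or $a'a$. These two pairs occur in $Z$ only inside the $k$ copies of $W$, once each per copy. Hence $W_y$ occurs exactly $k$ times. The same argument with the reversed pairs shows that $\overline{W_y}$ occurs exactly $k$ times. ∎

Let $H_y$ be the number of occurrences of the untagged arc $y$ in $H$. Each of the six loops occurs twice in $W$ and twice in $V$. By (5) and the claim, its coordinate is $(4k+4m+H_y)-2k$. Each of $r,s$ occurs once in $W$ and twice in $V$, and has $B_y=0$. Therefore
$$d_y(z_{k,m})=2k+4m+H_y\qquad\text{for all }y\in T.$$

The arcs $z_{2j,N-j}$, for $0\le j\le N$, thus have the same d-vector. They are distinct, because they cross $c'$ exactly $4N+4j$ times. ∎

## 5. Proof of Theorem D

Rupel and Stella [RS, Thm. 1] proved DC for every acyclic skew-symmetrizable initial matrix. We may therefore assume that $n=3$ and that the initial seed $t_0$ has $b_{12},b_{23},b_{31}>0$. Seeds $t$ are indexed by the 3-regular tree, and their variables are written $x_{j;t}$.

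### 5.1. Tropical functions

We use the tropical space of [FoG]. Let $\mathcal T$ be the set of semifield homomorphisms from the subtraction-free rational functions in a cluster to $(\mathbb R,\max,+)$. For such a function $z$, write $z^\tau(q)=q(z)$. Each seed $t$ identifies $\mathcal T$ with $\mathbb R^3$ through the coordinates $x_{j;t}^\tau$. We call this *chart $t$*.

If $z$ is a Laurent polynomial in the cluster $t$, then $z^\tau$ in chart $t$ is the support function of its Newton polytope. To see this, write $z$ as a ratio of polynomials with positive coefficients, and use that Newton polytopes add under multiplication. By the Laurent phenomenon, $z^\tau$ is therefore convex in every chart when $z$ is a cluster monomial.

Let $p_{j;t}$ be the point $-e_j$ of chart $t$. Then $z^\tau(p_{j;t})$ is the $j$-th entry of the d-vector of $z$ with respect to $t$.

In chart $t$, put $\ell_k(q)=\sum_i b_{ik}q_i$. The change of chart to $t'=\mu_k(t)$ is
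$$\mu(q)=Lq+[\ell_k(q)]_+e_k,\tag{6}$$
where $(Lq)_k=-q_k+\sum_i[-b_{ik}]_+q_i$ and $(Lq)_i=q_i$ for $i\ne k$. Thus $p_{j;t'}=p_{j;t}$ for $j\ne k$, while $p_{k;t'}$ is the point $e_k$ of chart $t$.

Write $b_{ij}=s_{ij}r_j$, where $(s_{ij})$ is skew-symmetric and the $r_j>0$ do not depend on $t$. Put
$$\kappa_t=(-1)^{\operatorname{dist}(t_0,t)}(s_{23},s_{31},s_{12}).$$
Then
$$\ell_k(q)=\pm r_k\det(e_k,\kappa_t,q),\qquad L\kappa_t=\kappa_{t'}.\tag{7}$$
The first identity is immediate. For $k=1$, the second follows from the mutation rules $s'_{12}=-s_{12}$, $s'_{31}=-s_{31}$ and
$$s'_{23}=s_{23}-r_1\big([s_{12}]_+s_{31}+[-s_{31}]_+s_{12}\big).$$
The other cases follow by cyclic symmetry.

Mutation preserves connectedness, so at least two entries of $\kappa_t$ are nonzero. In particular, no $e_j$ is proportional to $\kappa_t$.

By (6) and (7), the translations $q\mapsto q+\lambda\kappa_t$ define an action of $\mathbb R$ on $\mathcal T$ that is independent of $t$. Write it as $q+\lambda\kappa$. Each chart identifies the quotient $\mathcal U$ with the plane $\mathbb R^3/\mathbb R\kappa_t$. Changes of chart are homeomorphisms commuting with positive scaling. Hence the circle of rays of $\mathcal U$ is independent of the chart.

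Let $\mathcal E$ be the real span of the functions $y^\tau$, for cluster variables $y$. Each $\varphi\in\mathcal E$ is continuous, piecewise linear and positively homogeneous. It also satisfies
$$\varphi(q+\lambda\kappa)=\varphi(q)+\lambda\deg\varphi$$
for a constant $\deg\varphi$, because each $y^\tau$ is a coordinate in some chart. The initial variables have positive degree, since the entries of $\kappa_{t_0}$ are positive.

### 5.2. Where tropical functions bend

Let $p\in\mathcal T$ have nonzero image in $\mathcal U$. Near $p$, in chart $t$, a function $\varphi\in\mathcal E$ is linear on each side of the plane spanned by $p$ and $\kappa_t$. Choose $\xi$ with $|\det(p,\kappa_t,\xi)|=1$, and define
$$\beta_t(\varphi;p)=\frac{\varphi(p+\varepsilon\xi)+\varphi(p-\varepsilon\xi)-2\varphi(p)}{\varepsilon}$$
for small $\varepsilon>0$. This does not depend on $\xi$ or $\varepsilon$. It is nonnegative exactly when $\varphi$ is convex near $p$ in chart $t$.

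For $a\in\mathcal T$ with nonzero image in $\mathcal U$, put $\delta_a(p)=1/\lambda$ if $p\in\lambda a+\mathbb R\kappa$ with $\lambda>0$. Put $\delta_a(p)=0$ otherwise.

The next lemma is a tropical counterpart of the Newton polygon description in [LLS]. It is motivated by the affine structures of [GHK].

**Lemma 5.1.** *For $\varphi\in\mathcal E$, the quantity*
$$\beta_t(\varphi;p)-\sum_{j=1}^3r_j\,\varphi(p_{j;t})\,\delta_{p_{j;t}}(p)$$
*is independent of $t$.*

*Proof.* Compare $t$ with $t'=\mu_k(t)$. The terms with $j\ne k$ agree.

Suppose $\ell_k(p)\ne0$. Then both terms with $j=k$ vanish. Near $p$, the map $\mu$ is linear, has determinant $-1$, and sends $\kappa_t$ to $\kappa_{t'}$. So $\beta_t=\beta_{t'}$ at $p$.

Suppose $\ell_k(p)=0$. By (7), $p$ lies in the span of $e_k$ and $\kappa_t$. All terms are invariant under translation by $\kappa$ and homogeneous of degree $-1$ in $p$. After interchanging $t,t'$ if necessary, we may assume $p=p_{k;t}=-e_k$. Then $\delta_{p_{k;t}}(p)=1$ and $\delta_{p_{k;t'}}(p)=0$.

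Choose $\xi$ with $\ell_k(\xi)=r_k$. By (7), we may compute $\beta_t$ using $\xi$, and $\beta_{t'}$ using $L\xi$. Formula (6) gives
$$\mu(p-\varepsilon\xi)=Lp-\varepsilon L\xi,\qquad \mu\big((1-r_k\varepsilon)p+\varepsilon\xi\big)=Lp+\varepsilon L\xi.$$
Linearity on one side of the plane gives
$$\varphi\big((1-r_k\varepsilon)p+\varepsilon\xi\big)=\varphi(p+\varepsilon\xi)-r_k\varepsilon\varphi(p).$$
Hence $\beta_{t'}(\varphi;p)=\beta_t(\varphi;p)-r_k\varphi(p)$, as required. ∎

Write $p_i=p_{i;t_0}$. For a cluster monomial $z=\prod_jx_{j;t}^{a_j}$, the function $z^\tau$ is linear in chart $t$, and $z^\tau(p_{j;t})=-a_j$. Lemma 5.1 therefore gives
$$\beta_{t_0}(z^\tau;\cdot)=\sum_i r_i\,d_i(z)\,\delta_{p_i}+\sum_jr_j\,a_j\,\delta_{p_{j;t}}.\tag{8}$$

### 5.3. Injectivity

Suppose that $z=\prod_j x_{j;t}^{a_j}$ and $z'=\prod_jx_{j;t'}^{a_j'}$ have the same d-vector, where $t,t'$ are now arbitrary. Since d-vectors are additive, we may cancel common factors. We must then show that $z=z'=1$.

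If an initial variable $x_i$ were a factor of $z$, then (P) would give $d_i(z)<0$. So $d_i(z')<0$, and by (P) again $x_i$ would be a factor of $z'$. Hence, by symmetry, neither monomial has an initial factor.

Assume $\deg z^\tau\le\deg z'^\tau$. Choose a real number $m\ge0$ such that
$$G=z^\tau+m\,x_1^\tau-z'^\tau$$
has degree zero. Then $G$ is a function on $\mathcal U$ with the following properties.

1. $G$ is convex in chart $t'$, since $z'^\tau$ is linear there.
2. $G(p_1)=-m$ and $G(p_2)=G(p_3)=0$.
3. If $a'_j>0$, then $G(p_{j;t'})\ge a_j'>0$. This follows from (P), since $x_{j;t'}$ is neither initial nor a factor of $z$.
4. In chart $t_0$, the function $G$ is convex near every nonzero point outside the rays of those $p_{j;t'}$ with $a'_j>0$. This follows from (8): the terms involving d-vectors cancel, and $x_1^\tau$ is linear.

Write $\kappa_{t_0}=(\kappa_1,\kappa_2,\kappa_3)$. In the plane of chart $t_0$ we have
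$$\kappa_1p_1+\kappa_2p_2+\kappa_3p_3=0,\qquad\kappa_i>0.\tag{9}$$
So the rays of $p_1,p_2,p_3$ divide this plane into three strictly convex sectors.

By properties 1 and 2, the set $\{G\le0\}$ is a closed convex cone in the plane of chart $t'$, and it contains these three distinct rays. It is therefore not a line, and the rays outside it form a connected set, possibly empty. That set lies in one of the three open sectors. Let this be the sector between $p_h$ and $p_i$, where $\{g,h,i\}=\{1,2,3\}$.

Now work in chart $t_0$. By properties 3 and 4, $G$ is locally convex at every point of the segments $[p_g,p_h]$ and $[p_g,p_i]$.

Let $\Lambda$ be the linear form on the plane that agrees with $G$ near $p_g$ on one side of its ray. Local convexity gives $G\ge\Lambda$ near $p_g$. On each of the two segments, $G-\Lambda$ is convex, vanishes at $p_g$, and is nonnegative near $p_g$. It is therefore nonnegative on the whole segment. Thus
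$$\Lambda(p_j)\le G(p_j)\le0\qquad(j=1,2,3).$$
By (9), $\sum_j\kappa_j\Lambda(p_j)=0$, so all these inequalities are equalities. Hence $m=0$ and $\Lambda=0$.

It follows that $G=z^\tau-z'^\tau$ vanishes on a nonempty open set. A convex function that vanishes on an open set is nonnegative everywhere. Since $G$ is convex in chart $t'$ and $-G$ is convex in chart $t$, we get $G=0$. Property 3 now gives $z'=1$. Then $z^\tau=0$, so $z=1$. ∎
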